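\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uu}{\mathbf u_h^0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}}
\DeclareMathOperator{\cof}{cof}
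\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The sharp excess energy of an elastic sheet wrinkling on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the F\"oppl--von K\'arm\'an energy of a disc of thickness $h$ on a spherical substrate of stiffness $\alpha_sh^{-\beta}$, $0<\beta\le2$. Bella and Rom\'an estimated the excess of the minimal energy over that of a one-dimensional effective problem, leaving a logarithmic gap for $\beta\ge\frac23$ and a gap in the exponent for $\beta<\frac23$. We determine the order of this excess for all $\beta>\frac6{13}$, and its exact prefactor for all such $\beta\ne\frac23$. This covers both liquid and elastic substrates. The order $h^{(2+\beta)/2}$, which they conjectured for $\beta<\frac23$, is correct for $\frac6{13}<\beta<\frac23$. We show that it is false for small $\beta$, where folded wrinkles have lower energy.
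\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A flat disc lying on a sphere has too much length along its circles. If it is thin, it disposes of this length by forming radial wrinkles \cite{King,HD}. The substrate prefers one wavelength, so the number of wrinkles has to grow with the radius. We compute the energy that this costs.

We use the model of Bella and Kohn \cite{BK} and Bella and Rom\'an \cite{BR}. Let $\Omega$ be the open disc of radius $r_0$ centered at the origin, and let $R$ be the radius of the sphere. In polar coordinates we write
\[
\bar f=\fint_0^{2\pi}f\,\mathrm d\theta,\qquad \av f=\int_0^{r_0}\bar f\,r\dr .
\]
For $(u,\xi)\in X:=W^{1,2}(\Omega;\R^2)\times W^{2,2}(\Omega)$ set $\ep=e(u)+\frac12\nabla\xi\otimes\nabla\xi$, where $e(u)$ is the symmetric gradient, and $w=\xi+\frac{r^2}{2R}$. The energy is
\begin{equation}\label{E}
E_h(u,\xi)=\av{|\ep|^2+h^2\Big(\xi_{rr}^2+\frac{2\xi_{r\theta}^2}{r^2}+\frac{\xi_{\theta\theta}^2}{r^4}\Big)+Kw^2},\qquad K=\alpha_sh^{-\beta}.
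\end{equation}
We average in $\theta$, which is the normalization matching the functional $F_h^0$ below. The value $\beta=1$ describes a liquid substrate and $\beta=2$ an elastic one. Put
\[
p=h\sqrt K=\alpha_s^{\frac12}h^{\frac{2-\beta}2},\qquad \la=(h^2/K)^{\frac14}=\alpha_s^{-\frac14}h^{\frac{2+\beta}4},
\]
so that $h^2=p\la^2$ and $K=p/\la^2$. To leading order the minimal energy is given by the effective functional
\[
F_h^0(\mathbf u)=\int_0^{r_0}\Big[\Big(\mathbf u'+\frac{r^2}{2R^2}\Big)^2+W_{\rm rel}\Big(\frac{\mathbf u}r\Big)\Big]r\dr,\qquad
W_{\rm rel}(t)=\begin{cases}t^2,&t\ge-2p,\\-4p(p+t),&t\le-2p.\end{cases}
\]
Let $\uu$ be its minimizer subject to $\mathbf u(0)=0$. The \emph{excess energy} is
\[
\cE_h=\inf_XE_h-F_h^0(\uu).
\]

For $\beta=2$ it was shown in \cite{BK} that $ch\le\cE_h\le h^{1-o(1)}$. The best bounds we know of are those of \cite{BR}:
\begin{equation}\label{old}
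c\,h^{\frac{6-\beta}4}\le\cE_h\le C|\log h|^C\max\Big\{h^{\frac{6-\beta}4},h^{\frac{2+\beta}2}\Big\}.
\end{equation}
For $\beta\le\frac23$, that paper also proves the lower bound $ch^{4/3}$ among configurations obeying a sign condition on the radial strain. At the end of \cite[Section 4]{BR} it is conjectured that $h^{(2+\beta)/2}$ is the true order whenever $\beta<\frac23$.

For stretched sheets without a substrate, the prefactor of the excess energy has been characterized by a limiting variational problem \cite{Bella,Marziani}. The leading-order energy of more general floating shells is studied in \cite{Tobasco}.

\subsection{Heuristic arguments}
The preferred wavelength is $2\pi\la$. Fill a sector of opening $\de$ with wrinkles of this wavelength. They deviate from the radial direction by an angle $\de$, at a cost $p\de^2$. Their amplitude has to vanish at the sides of the sector, at a cost $p\la^2/\de^2$. The sum is a harmonic oscillator, whose ground state energy has order $p\la\sim h^{(6-\beta)/4}$.

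There is a second cost. A crest of height $\la$ running along a meridian is strained by $\la/R$, which contributes $\la^2\sim h^{(2+\beta)/2}$. This is the curvature-induced stiffness of Paulsen et al.\ \cite{Paulsen}, and it dominates for $\beta<\frac23$. It comes from a linearized argument, however. The sheet can avoid it by following a piecewise conical surface and folding its wrinkles where two cones meet. Whether this pays depends on $\beta$.

\subsection{Main results}
Throughout, $\alpha_s,r_0,R$ and $\beta\in(0,2]$ are fixed. As in \cite{BK,BR}, we assume $\alpha_s<2^{-8}r_0^4R^{-4}$ if $\beta=2$. For $\beta<2$ let $\gamma_*=\frac{r^2}{6R^2}$. For $\beta=2$ let $\gamma_*=(-\uu/r-2p)_+$, which does not depend on $h$ and is given explicitly in \eqref{outer}. Define
\[
C_1=4\int_0^{r_0}\gamma_*\sqrt{\frac{2r_0}r}\dr,\qquad C_2=\frac{r_0^4}{12R^4}.
\]
For $\beta<2$ we have $C_1=\frac{4\sqrt2}{15}\frac{r_0^3}{R^2}$ and $C_2=2R^{-2}\av{\gamma_*}$.

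\begin{theorem}\label{thm1}
The following hold as $h\to0$.
\begin{enumerate}
\item[(i)] If $\frac23<\beta\le2$, then $\cE_h=(C_1+o(1))\,\alpha_s^{1/4}h^{\frac{6-\beta}4}$.
\item[(ii)] If $\beta=\frac23$, then $ch^{\frac43}\le\cE_h\le Ch^{\frac43}$ for some $c,C>0$.
\item[(iii)] If $\frac6{13}<\beta<\frac23$, then $\cE_h=(C_2+o(1))\,\alpha_s^{-1/2}h^{\frac{2+\beta}2}$.
\item[(iv)] If $0<\beta\le\frac6{13}$, then $h^{\frac{22-5\beta}{16}+o(1)}\le\cE_h\le(C_2+o(1))\,\alpha_s^{-1/2}h^{\frac{2+\beta}2}$.
\end{enumerate}
\end{theorem}

It is natural to expect (iii) to hold for all $\beta<\frac23$. It does not, even at the level of the exponent.

\begin{theorem}\label{thm2}
If $0<\beta<\frac2{119}$, there is $c>0$ such that $\cE_h\le h^{\frac{2+\beta}2+c}$ for all small $h$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm1} removes the logarithm from \eqref{old} for every $\beta$, and improves the exponent of the lower bound for every $\beta<\frac23$. For $\frac2{15}<\beta<\frac23$ it also improves the conditional bound $h^{4/3}$, with no sign condition. Part (i) answers a question in \cite[Section 2]{BK}: for $\beta=2$, curvature-induced stiffness does not contribute at order $h$.
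\end{remark}

\begin{remark}
We do not determine the prefactor at $\beta=\frac23$, nor the exponent for $\beta\le\frac6{13}$. We do not claim that either $\frac6{13}$ or $\frac2{119}$ is optimal.
\end{remark}

\section{Preliminaries}
Coordinates used as subscripts denote derivatives, and as superscripts they denote components. The exceptions are the unit vectors $e_r,e_\theta$. We write $f_s=f_\theta/r$ and $f_{ss}=f_{\theta\theta}/r^2$, and $\odot$ is the symmetrized tensor product. Constants in $\lesssim$ and $\asymp$ do not depend on $h$.

\subsection{Effective functional}
Let $r_h=(16pr_0R^2)^{1/3}$, which is smaller than $r_0$ for small $h$. Define
\[
\sigma^r=(\uu)'+\frac{r^2}{2R^2},\qquad\sigma^\theta=\max\Big\{\frac{\uu}r,-2p\Big\},\qquad\gamma=\sigma^\theta-\frac{\uu}r,
\]
and $\sigma=\sigma^re_r\otimes e_r+\sigma^\theta e_\theta\otimes e_\theta$. The formula for $\uu$ in \cite[Section 2.3]{BR} gives
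\begin{align}
\sigma^r&=\frac{3r_h^2-r^2}{16R^2}-2p,&\sigma^\theta&=\frac{3(r_h^2-r^2)}{16R^2}-2p,&\gamma&=0&&(r\le r_h),\notag\\
\sigma^r&=2p\Big(\frac{r_0}r-1\Big),&\sigma^\theta&=-2p,&\gamma&=\frac{r^3-r_h^3}{6R^2r}-\frac{2pr_0}r\log\frac r{r_h}&&(r\ge r_h).\label{outer}
\end{align}
Thus $\operatorname{div}\sigma=0$ in $\Omega$ and $\sigma e_r=0$ on $\partial\Omega$. Moreover $\sigma^r\ge0$, $\sigma^r\gtrsim p$ away from $r=r_0$, $\av{|\sigma|^2}\lesssim p^2(1+|\log p|)$, and $\gamma\to\gamma_*$ uniformly. For $r>r_h$ we have $(r\gamma)'=\frac{r^2}{2R^2}-\frac{r_h^3}{8R^2r}$, and hence
\begin{equation}\label{gam}
\gamma\asymp r(r-r_h),\qquad|\gamma'|\lesssim r,\qquad|\gamma''|\lesssim1 .
\end{equation}

\subsection{The energy}
With $v=u-xw/R$ the strain becomes
\begin{equation}\label{strain}
\ep=e(v)+\frac12\nabla w\otimes\nabla w+\frac wR\Id+\frac{x\otimes x}{2R^2}.
\end{equation}
Let $\cL w=w+\la^2w_{ss}$ and
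\begin{gather*}
\cQ(w)=\av{K(\cL w)^2+\sigma^rw_r^2+(\sigma^\theta+2p)w_s^2+\frac{2h^2}{r^2}w_{r\theta}^2+h^2\Big(w_{rr}-\frac1R\Big)^2},\\
\cD=\av{|\ep-\sigma|^2}+\cQ(w).
\end{gather*}
Every term in $\cD$ is non-negative.

\begin{lemma}\label{lem:id}
For configurations of finite energy, $|E_h-F_h^0(\uu)-\cD|\lesssim h|\log h|^{1/2}\cD^{1/2}$.
\end{lemma}

\begin{proof}
We have $\av{\sigma:e(v)}=0$ for every $v\in W^{1,2}$. Taking $v=\uu e_r$ and using $W_{\rm rel}(\uu/r)=2\sigma^\theta\uu/r-(\sigma^\theta)^2$, we find $F_h^0(\uu)=\av{\sigma^rr^2/R^2-|\sigma|^2}$. Now insert \eqref{strain} in the middle term of $|\ep|^2=|\ep-\sigma|^2+2\sigma:\ep-|\sigma|^2$, and use
\begin{equation}\label{sq}
\av{Kw^2+h^2w_{ss}^2}=\av{K(\cL w)^2+2pw_s^2}.
\end{equation}
This gives $E_h-F_h^0(\uu)=\cD+\frac2R\av{w\tr\sigma}$. Finally $\av{w\tr\sigma}=\av{\cL w\tr\sigma}$, whose modulus is at most $C(\cD/K)^{1/2}p|\log h|^{1/2}$.
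\end{proof}

All the rates in our theorems are much larger than $h^2|\log h|$. It therefore suffices to prove them for $\inf_X\cD$ in place of $\cE_h$.

\section{Lower bound}
In this section we consider a sequence of configurations with $h\to0$ and $\cD=o(p)$, and we pass to subsequences freely. An \emph{annulus} $\cA$ is a compact annulus in $\Omega\setminus\{0\}$ centered at the origin, and $L^1_{\rm loc}$ refers to $\Omega\setminus\{0\}$.

\subsection{Energy estimates towards the lower bound}
Since $F_h^0(\uu)=\av{|\sigma|^2+4p\gamma}$, Lemma~\ref{lem:id} gives $E_h\lesssim p$. From \eqref{E}, \eqref{sq} and the definition of $\cD$ we obtain
\begin{gather}
\av{\la^{-2}w^2+w_s^2+\la^2w_{ss}^2}\lesssim1,\qquad\av{(\cL w)^2}\le\la^2\cD/p,\label{ap1}\\
\int_{\cA}w_r^2+\la^2(w_{rr}^2+w_{r\theta}^2)\lesssim\cD/p+\la^2.\label{ap2}
\end{gather}
Let $\mu=\frac12w_s^2$. We will use the identities
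\begin{gather}
\mathsf e:=e(v-\uu e_r)=\ep-\sigma-\tfrac12\nabla w\otimes\nabla w-\tfrac wR\Id+\gamma\,e_\theta\otimes e_\theta,\label{ee}\\
\la^{-2}w^2-2\mu=\la^{-2}w\,\cL w-\tfrac12(w^2)_{ss}.\label{equi}
\end{gather}

\begin{lemma}\label{lem:mass}
Along a subsequence, both $\bar\mu$ and $\overline{w^2}/(2\la^2)$ converge in $L^1_{\rm loc}$ to $\gamma_*+c/r$, where $c\ge0$. If $\beta<2$, then $c=0$.
\end{lemma}

\begin{proof}
Let $V=\overline{v^r}-\uu$, so that $\overline{\mathsf e^{rr}}=V'$ and $\overline{\mathsf e^{\theta\theta}}=V/r$. By \eqref{ap1}--\eqref{ee}, $V'\to0$ and $V/r+\bar\mu-\gamma\to0$ in $L^1_{\rm loc}$. As $\av\mu$ is bounded, $V$ converges to a constant $-c$. Since $\bar\mu\ge0$, letting $r\to0$ gives $c\ge0$. If $\beta<2$, then \eqref{sq} gives $4p\av\mu\le E_h=4p\av{\gamma_*}+o(p)$, whence $c=0$. The claim for $\overline{w^2}$ follows by averaging \eqref{equi}.
\end{proof}

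\subsection{Energetic cost of changing the wavenumber}
The lower bounds in \cite{BK,BR} compare Fourier coefficients on two nearby circles. We replace this comparison by the usual commutator bound for the harmonic oscillator, which loses no constant.

\begin{proposition}\label{prop:osc}
For every $\beta\in(0,2]$, $\inf_X\cD\ge(C_1-o(1))p\la$.
\end{proposition}

\begin{proof}
We may assume $\cD\le C_1p\la$. Write $w=\sum_ka_k(r)e^{ik\theta}$ and $z=\la|k|/r$. Fix $\zeta\in C_c^\infty(\lim r_h,r_0)$ with $0\le\zeta\le1$. On its support, $\sigma^r+2pz^2\ge\frac{2pr_0}r\min\{1,z^2\}$ by \eqref{outer}. Let
\[
\Xi(z)=(1-z^2)\min\{z,z^{-2}\},\qquad\phi_k(r)=\frac p\la\,\zeta(r)\sqrt{2r_0r}\;\Xi(z).
\]
Then $|\Xi|\le|1-z^2|\min\{1,z\}$ and $|z\Xi'+2|\le8|1-z^2|$. The first inequality gives
\[
\cQ\ge\sum_k\int\Big[K(1-z^2)^2|a_k|^2+(\sigma^r+2pz^2)|a_k'|^2\Big]r\dr\ge\sum_k2\int|\phi_ka_ka_k'|\dr\ge\sum_k\int\phi_k'|a_k|^2\dr .
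\]
Since $z_r=-z/r$, the two inequalities give $\phi_k'\ge\frac p\la\big(2\zeta\sqrt{2r_0/r}-C|1-z^2|\big)$ on the support of $\zeta$. Hence
\[
\cQ\ge\frac{2p}\la\int\zeta\sqrt{\frac{2r_0}r}\;\overline{w^2}\dr-\frac{Cp}\la\av{w^2}^{1/2}\av{(\cL w)^2}^{1/2}.
\]
The last term is $o(p\la)$ by \eqref{ap1}. Apply Lemma~\ref{lem:mass} and let $\zeta\uparrow1$.
\end{proof}

\subsection{Energetic cost of curving the wrinkles}
The next lemma is the core of the argument for $\beta<\frac23$. It shows that the linearized prediction holds on a long cell in which the wrinkles are nearly straight and sinusoidal. Here $z=(x,y)$ are Cartesian coordinates.

\begin{lemma}\label{lem:cell}
For every $\eta>0$ there is $Y\in\pi\N$ with the following property. Fix $\varsigma\in(0,\frac14)$, consider a sequence $b\to0$, and set
\[
\nu=b^\varsigma,\qquad L=\nu b^{-1/2},\qquad Q=(-L,L)\times(-Y,Y).
\]
Let $k\to0$ with $k\ge\nu^{-3}b^{3/2}$. Suppose that $v\in H^1(Q;\R^2)$ and $w\in H^2(Q)$ satisfy
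\[
\fint_Qw^2=\frac12,\qquad\fint_Qw_x^2+|\nabla w_x|^2+(w+w_{yy})^2\le b .
\]
Then $\ep=e(v)+\frac12\nabla w\otimes\nabla w+kw\,\Id+\frac{k^2}2z\otimes z$ satisfies
\[
\liminf k^{-2}\fint_Q|\ep|^2\ge\frac{1-\eta}2.
\]
\end{lemma}

\begin{proof}
We may assume $\fint_Q|\ep|^2\le k^2$. Norms are not averaged, and $\|\cdot\|$ is the $L^2$ norm. Put $\rho=w+w_{yy}$ and $m=bL$. Then
\[
\|w_x\|_{H^1}+\|\rho\|\lesssim\sqrt m,\qquad mL=\nu^2,\qquad m^2=\nu^2b,\qquad kL\ge\nu^{-2}b .
\]

\step1{The limit profile.}
We have $\int\sup_y|w_x|\,\mathrm dx\lesssim\sqrt{mL}\to0$, so $w$ is uniformly close to its average $\hat w(y)$ in $x$. Also $\hat w+\hat w''\to0$ in $L^2$. Along a subsequence, therefore, $w-\cos(y-y_0)\to0$ uniformly for some $y_0$. Moreover, $w$ is bounded in $H^2$ of unit squares.

Let $G=\{|y|<Y:\cos(y-y_0)\ne0\}$. An \emph{inner set} is a set $U=[-cL,cL]\times J$, where $c<1$ and $J\subset G$ is a finite union of compact intervals. A \emph{cutoff} is a function $\psi=\chi(x/L)\zeta(y)$ with $\chi\in C_c^\infty(-1,1)$ and $\zeta\in C_c^\infty(G)$. Constants may depend on $c,J,\chi,\zeta$, which are fixed along the sequence.

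\step2{Testing the strain.}
For compactly supported $\phi\in H^2(Q)$, the field $\cof\nabla^2\phi$ is divergence free. Integration by parts gives
\begin{equation}\label{airy}
\int\cof\nabla^2\phi:\ep=\int\Big(\frac12\phi_{yy}w_x^2+\phi_xw_xw_{yy}\Big)+k\int w\Delta\phi-k^2\int\phi .
\end{equation}
Let $f\in H^2(Q)$ be supported in an inner set $U$. Suppose that $\|f\|_\infty\lesssim1$ and $\|f_x\|_{L^4}^2+\|w_x\|_{L^4(U)}^2+k\sqrt L\lesssim\cN$. We claim that
\begin{equation}\label{div}
\Big|\int f_xw_x\Big|\lesssim\big(\|f\|_{H^2}+\sqrt m\big)\cN .
\end{equation}
Take $\phi=f/w$. Since $|w|\gtrsim1$ on $U$ and $H^2$ is an algebra on rectangles of unit size, $\|\phi\|_{H^2}\lesssim\|f\|_{H^2}$. Also $\|\phi_x\|_{L^4}^2\lesssim\cN$ and $\phi_xw_{yy}=-f_x+\phi w_x+\phi_x\rho$. So \eqref{airy} yields
\[
\int f_xw_x=\int\Big(\frac12\phi_{yy}+\phi\Big)w_x^2+\int\phi_xw_x\rho+O\big(k\sqrt L\,\|\phi\|_{H^2}\big),
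\]
and \eqref{div} follows from H\"older's inequality.

\step3{Higher integrability of $w_x$.}
We show that on every inner set
\begin{equation}\label{L4}
\|w_x\|_{L^4(U)}^2\lesssim\nu^{-2}m^{3/2}+k\sqrt L .
\end{equation}
We use Ladyzhenskaya's inequality for compactly supported functions,
\begin{equation}\label{lady}
\|F\|_{L^4}^2\lesssim\|F\|\,\|F_x\|^{1/2}\|F_y\|^{1/2}.
\end{equation}
Let $\ell=\nu m^{-1/2}$, so that $\ell/L\to0$. Write $\tau_aF=F(\cdot+a,\cdot)-F$ and $\Delta_a=-\tau_a-\tau_{-a}$. Consider the statement
\[
(H_\Lambda)\qquad\|w_x\|_{L^4(U)}^2\lesssim\Lambda m^{3/2}\quad\text{and}\quad\sup_{|a|\le\ell}\|\tau_aw_x\|_{L^2(U)}\lesssim\Lambda m\quad\text{for every inner set }U .
\]
It holds for $\Lambda=m^{-1/2}$, by \eqref{lady}. We prove that $(H_\Lambda)$ implies $(H_{\sqrt\nu\Lambda})$ whenever $\Lambda\ge\Lambda_*:=\nu^{-2}+k\sqrt L\,m^{-3/2}$. Since $\nu$ is a fixed power of $m$, a bounded number of iterations then gives $(H_{\Lambda_*})$, and hence \eqref{L4}.

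Let $\psi\ge0$ be a cutoff, $|a|\le\ell$, and $f=\psi\Delta_aw$. As $\Delta_aw=-\int_{-a}^0\tau_aw_x(\cdot+a',\cdot)\,\mathrm da'$, on inner sets we have $\|\Delta_aw\|\lesssim\ell\Lambda m=\nu\Lambda\sqrt m$. Using $(\Delta_aw)_{yy}=\Delta_a\rho-\Delta_aw$ and $\nu\Lambda\ge1$, we get $\|f\|_{H^2}\lesssim\nu\Lambda\sqrt m$. Also $\|f_x\|_{L^4}^2\lesssim\Lambda m^{3/2}$, because $\ell\le L$. Thus \eqref{div} gives $|\int f_xw_x|\lesssim\nu\Lambda^2m^2$. On the other hand,
\[
\int f_xw_x=\frac12\int\psi\big(|\tau_aw_x|^2+|\tau_{-a}w_x|^2\big)+\frac12\int w_x^2\,\Delta_a\psi+\int\psi_xw_x\,\Delta_aw .
\]
The last two terms are $O(m\ell^2/L^2+\nu\Lambda m/L)=O(\nu^{-2}m^2+\nu^{-1}\Lambda m^2)=O(\nu\Lambda^2m^2)$. This proves the second half of $(H_{\Lambda'})$, where $\Lambda'=\sqrt\nu\Lambda$.

For the first half, let $F=\fint_0^\ell w_x(\cdot+a,\cdot)\,\mathrm da$. On inner sets, $\|w_x-F\|\lesssim\Lambda'm$ and $\|F_x\|\lesssim\Lambda'm/\ell$. Applying \eqref{lady} to $\psi(w_x-F)$ and to $\psi F$ gives
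\[
\|\psi w_x\|_{L^4}^2\lesssim\Lambda'm^{3/2}+m^{3/4}\Big(\frac{\Lambda'm}\ell+\frac{\sqrt m}L\Big)^{1/2}\lesssim m^{3/2}\Big(\Lambda'+\sqrt{\frac{\Lambda'}\nu}+\frac1\nu\Big).
\]
Since $\Lambda'\ge1/\nu$, this is $O(\Lambda'm^{3/2})$, as required.

\step4{Crests against troughs.}
Let $w^\pm=w(\cdot,\cdot\pm\pi)$ and $g^\pm=w+w^\pm$. Since $g^\pm(x,y)=\int_0^\pi\rho(x,y\pm t)\sin t\dt$ and $g^\pm+g^\pm_{yy}=\rho+\rho(\cdot,\cdot\pm\pi)$, we have $\|g^\pm\|_{H^2}\lesssim\sqrt m$ where $g^\pm$ is defined. Let $\psi$ be a cutoff whose support stays in $Q$ after the shift by $\pm\pi$. Apply \eqref{div} to $f=\psi g^\pm$, with $\cN$ the right-hand side of \eqref{L4}. This is allowed because $\|\psi_xg^\pm\|_{L^4}^2\lesssim m/L^2\le\cN$. We obtain
\begin{equation}\label{cross}
\Big|\int\psi g^\pm_xw_x\Big|\lesssim\sqrt m\,\cN+\frac mL\lesssim b+k\nu=o(kL).
\end{equation}

Now let $\omega_0\in C_c^\infty(-Y,Y-\pi)$, with $\omega_0''$ supported in $G$. Put $\omega=\omega_0-\omega_0(\cdot-\pi)$, and take $\phi=\chi(x/L)\omega(y)$ in \eqref{airy}. By \eqref{cross},
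\[
\int\phi_{yy}w_x^2=\int\chi\,\omega_0''\,g_x^+(w_x-w_x^+)=o(kL).
\]
For the part containing $w_x^+$, shift by $\pi$ and use \eqref{cross} for $g^-$. Next,
\[
\int\phi_xw_xw_{yy}=\int\phi_xw_x\rho+\frac1{2L^2}\int\chi''\omega_0\,g^+(w-w^+)=O\Big(\frac mL+\frac{\sqrt{mL}}{L^2}\Big)=O\Big(\frac b\nu\Big)=o(kL).
\]
Hence the left-hand side of \eqref{airy} equals $kL\big(\int\chi\int\omega''\cos(y-y_0)+o(1)\big)$. By the Cauchy--Schwarz inequality,
\[
\liminf k^{-2}\fint_Q|\ep|^2\ge\frac{\big(\fint_{-1}^1\chi\big)^2}{\fint_{-1}^1\chi^2}\cdot\frac{\big(\fint_{-Y}^Y\omega''\cos(y-y_0)\big)^2}{\fint_{-Y}^Y(\omega'')^2}.
\]
The functions $\omega_0''$ allowed here are dense in the subspace of $L^2(-Y,Y-\pi)$ orthogonal to $1$ and $y$. So the inequality holds for all $\omega_0\in C_c^\infty(-Y,Y-\pi)$. Take $\omega_0=\frac12\chi(y/Y)\cos(y-y_0)$, for which $\omega''=-\chi(y/Y)\cos(y-y_0)+O(1/Y)$. Choosing $\chi$ close to $1$ in $L^2$, and then $Y$ large, makes the right-hand side at least $(1-\eta)/2$ for every $y_0$.
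\end{proof}

When the lemma is applied, $k$ is inversely proportional to the local amplitude of the wrinkles. We must therefore exclude a strong concentration of this amplitude.

\begin{lemma}\label{lem:conc}
Let $\beta<\frac23$, $q\in(\frac34,1)$, $\varsigma\in(0,\frac14)$ and $\Lambda=\la^{q-1-2\varsigma}$. If $\cD\le\min\{C_2\la^2,p\la^q\}$, then for every annulus $\cA$,
\[
\la^{-2}\int_{\cA\cap\{w^2>\Lambda\la^2\}}w^2\to0 .
\]
\end{lemma}

\begin{proof}
Let $D=\la^{q/2-\varsigma}$. Denote by $f^D$ the convolution of $f$ in $\theta$ with a standard even mollifier supported in $[-D,D]$.

\step1{Equidistribution at scale $D$.}
As a symmetric gradient, $\mathsf e$ satisfies
\[
\partial_r(r^2\partial_r\mathsf e^{\theta\theta})=r\partial_r\mathsf e^{rr}-\partial_\theta^2\mathsf e^{rr}+2\partial_r\partial_\theta(r\mathsf e^{r\theta}).
\]
By \eqref{ap1}--\eqref{ee}, in $L^1_{\rm loc}$ we have $\mathsf e^{rr}=O(\la^q)=o(D^2)$, $\mathsf e^{r\theta}=O(\la^{q/2})=o(D)$ and $\mathsf e^{\theta\theta}=\gamma_*-\mu+o(1)$. Mollify in $\theta$ and integrate twice in $r$. On $\{\varrho\le r\le r_1\}$, for fixed $0<2\varrho<r_1<r_0$, this gives
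\[
\mu^D-\gamma_*=c_1(\theta)+\frac{c_2(\theta)}r+o(1)\quad\text{in }L^1,
\]
where $c_1,c_2$ may depend on $h$. By Lemma~\ref{lem:mass}, $\int_\varrho^{2\varrho}\overline{|\mu^D-\gamma_*|}\dr\le C\varrho^3+o(1)$. Hence $\overline{|c_1|}+\overline{|c_2|}/\varrho\le C\varrho^2+o(1)$, with $C$ independent of $\varrho$. As $\varrho$ is arbitrary, $\mu^D\to\gamma_*$ in $L^1_{\rm loc}$. By \eqref{equi} and $\la\ll D$, also $\la^{-2}(w^2)^D\to2\gamma_*$ in $L^1_{\rm loc}$.

\step2{Conclusion.}
The function $Z=\la^{-2}w^2+w_s^2$ satisfies $Z_s=2\la^{-2}w_s\cL w$. By \eqref{ap1}, $\av Z\lesssim1$ and $\av{|Z_s|}\lesssim\la^{q/2-1}$. Therefore
\[
\Big\langle\sup_{|\theta'-\theta|\le D}Z(r,\theta')\Big\rangle\lesssim1+D\la^{q/2-1}=o(\Lambda).
\]
Let $B$ be the set of points within angle $D$ of $\cA\cap\{w^2>\Lambda\la^2\}$ on the same circle. Then $|B|\to0$. The quantity to be estimated is at most $\la^{-2}\int_B(w^2)^D$, which tends to zero by Step 1.
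\end{proof}

\subsection{Proof of the lower bound part of the main results}
\begin{proposition}\label{prop:curv}
If $\beta<\frac23$ and $q\in(\frac34,1)$, then $\inf_X\cD\ge\min\{(C_2-o(1))\la^2,\,p\la^q\}$.
\end{proposition}

\begin{proof}
We may assume $\cD\le\min\{C_2\la^2,p\la^q\}$. Fix $\eta>0$ and an annulus $\cA$. Let $b=\la^{q-\varsigma}$. Take $Y,\nu,L$ from Lemma~\ref{lem:cell} and $\Lambda$ from Lemma~\ref{lem:conc}. Since $\frac{3-q}2<\frac{3q}2$, we can fix $\varsigma$ so small that
\begin{equation}\label{kcond}
\la\Lambda^{-1/2}\gg\nu^{-3}b^{3/2}.
\end{equation}
For $z\in\cA$ define
\[
Q_z=\{z+\la xe_r(z)+\la ye_\theta(z):|x|<L,\ |y|<Y\},\qquad a_z^2=2\la^{-2}\fint_{Q_z}w^2 .
\]
For fixed $(x,y)$, the map $z\mapsto z+\la xe_r(z)+\la ye_\theta(z)$ is injective, has Jacobian $1+o(1)$, and moves points by $o(1)$. Thus, for $f\ge0$, the integral $\int_\cA\fint_{Q_z}f\,\mathrm dz$ lies between $(1-o(1))\int_{\cA'}f$ and $(1+o(1))\int_{\cA''}f$, whenever $\cA'\Subset\cA\Subset\cA''$. In particular $\int_\cA a_z^2\to4\int_\cA\gamma_*$ by Lemma~\ref{lem:mass}.

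Let $\partial_1,\partial_2$ be the derivatives along the fixed vectors $e_r(z),e_\theta(z)$, and put
\[
n_z=\fint_{Q_z}(\partial_1w)^2+\la^2|\nabla\partial_1w|^2+\la^{-2}(w+\la^2\partial_2^2w)^2 .
\]
On $Q_z$ the polar frame differs from this fixed frame by $O(\la)$. So the integrand is bounded by a constant times
\[
w_r^2+\la^2(w_{rr}^2+w_{r\theta}^2)+\la^{-2}(\cL w)^2+\la^2\big(|\nabla w|^2+\la^2|\nabla^2w|^2\big).
\]
By \eqref{ap1} and \eqref{ap2}, $\int_\cA n_z\lesssim\la^q=o(b)$.

Call $z$ \emph{good} if $n_z\le ba_z^2$ and $\la\le a_z^2\le4\Lambda$. The other points contribute $o(1)$ to $\int_\cA a_z^2$. This is clear where $n_z>ba_z^2$ or $a_z^2<\la$. Where $a_z^2>4\Lambda$ we have $a_z^2\le4\la^{-2}\fint_{Q_z}w^2\mathbf 1_{\{w^2>\Lambda\la^2\}}$, and Lemma~\ref{lem:conc} applies.

For good $z$, rescale $Q_z$ to $Q$, and divide $w$ by $\la a_z$ and $\ep$ by $a_z^2$. Affine matrix fields are symmetric gradients, so \eqref{strain} takes the form required in Lemma~\ref{lem:cell}, with $k=\la/(Ra_z)$. By \eqref{kcond} the hypotheses of that lemma hold along any sequence of good points. Hence, uniformly over good $z$,
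\[
\fint_{Q_z}|\ep|^2\ge(1-\eta-o(1))\frac{\la^2a_z^2}{2R^2}.
\]
We integrate in $z$ and use that $|\sigma|\lesssim p=o(\la)$ on annuli. This gives
\[
\liminf\la^{-2}\int_\Omega|\ep-\sigma|^2\ge(1-\eta)\frac2{R^2}\int_\cA\gamma_* .
\]
Divide by $2\pi$, and let $\eta\to0$ and $\cA\uparrow\Omega$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm1}]
Parts (i) and (ii) follow from Proposition~\ref{prop:osc}. Next, $p\la^{3/4}\asymp h^{(22-5\beta)/16}$, and $\la^2=o(p\la^{3/4})$ exactly when $\beta>\frac6{13}$. Proposition~\ref{prop:curv}, with $q$ close to $\frac34$, therefore gives (iii) and (iv).
\end{proof}

\section{Upper bound}

\subsection{Strategy for the upper bound}
The constructions in \cite{BK,BR} superpose Fourier modes. We work in physical space instead. We divide the disc into narrow sectors and put in each one a packet of wrinkles of the preferred wavelength. Domains of nearly constant wavelength, separated by zones of low amplitude, were observed and described by a formal amplitude equation in \cite{Tovkach}.

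For Theorem~\ref{thm2} we also fold the packets by mirror reflections, in the manner of Pogorelov \cite{Pog}. Reflecting sinusoidal wrinkles turns out to be just too expensive. We therefore first make their cross-section polygonal. The creases are then piecewise straight, and they can be rounded with a variable width, as for minimal ridges \cite{Lob,Ven,CM}.

\subsection{Wrinkles in narrow sectors}
Let $\de\in2\pi/\N$ satisfy $\la^{11/20}\le\de\lesssim\la^{1/2}$, and put
\[
\tau=\la^{2/5},\qquad\ell=r-r_h,\qquad\kappa=\frac\la{r\de}.
\]
For $\ell\ge\tau$ we have $\kappa\le\la^{1/20}$ and $1/\ell\le\de/\la$. Let $f(r,t,\psi)$ be $2\pi$-periodic in $\psi$ and compactly supported in $|t|<\frac12$. We write
\[
[f](r,\theta)=f(r,\theta/\de,r\theta/\la)\quad\text{for }|\theta|\le\de/2,
\]
and extend $[f]$ with period $\de$ in $\theta$. The ansatz has three smooth ingredients.
\begin{enumerate}
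\item[(a)] An envelope $g(r,t)$ on $[0,r_0]\times\R$, independent of $h$, even in $t$ and compactly supported in $|t|<\frac12$, with $\int g^2\dt=1$.
\item[(b)] A function $\hat\gamma(r)\ge0$ that vanishes for $\ell\le\tau$, with $|\partial_r^j\sqrt{\hat\gamma}|\lesssim\sqrt{r\ell}\,\ell^{-j}$ for $j\le2$ and $\ell\geq\tau$.
\item[(c)] A profile $P(r,\psi)$, even and $2\pi$-periodic in $\psi$, with $\fint P\,\mathrm d\psi=0$ and $\fint P_\psi^2\,\mathrm d\psi=1$. We assume $|P_\psi|\lesssim1$ and $|\partial_r^jP_\psi|\lesssim\vartheta^j$ for $j=1,2$, where $\vartheta=\vartheta(r)\ge0$.
\end{enumerate}
Define
\begin{equation}\label{W}
W=\la[AgP],\qquad A^2=\frac{2\hat\gamma}{1+\kappa^2\int g_t^2\dt}.
\end{equation}
For a function $F$, let $\cI F$ be the function with $(\cI F)_s=F-\bar F$ and $\overline{\cI F}=0$. Note that $r^{-1}\cI$ commutes with $\partial_r$.

\begin{lemma}\label{lem:plane}
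There is a smooth vector field $V$, vanishing for $\ell\le\tau$, such that for $\ell\ge\tau$
\[
\Big|e(V)+\frac12\nabla W\otimes\nabla W-\hat\gamma\,e_\theta\otimes e_\theta\Big|\lesssim\de^2\frac r\ell+\la^2\vartheta^2+\frac{\la^2}{\de^2}\Big|\fint P^2\,\mathrm d\psi-1\Big| .
\]
Moreover $|\overline W|+|\cI W|\lesssim\la^2$ and $|\cI(W_r)|\lesssim\la(\de+\la\vartheta)$.
\end{lemma}

\begin{proof}
\step1{Oscillatory integrals.}
At fixed $r$, let $\|f\|=\max_{i\le40}\sup_{t,\psi}|\partial_t^if|$. We have
\[
[f_\psi]=\la[f]_s-\kappa[f_t],\qquad[f]_r=[f_r+\de\la^{-1}tf_\psi],
\]
and $|\cI F|\le r\de\sup_\theta|F|$ for $\de$-periodic $F$. If $f$ has zero mean in $\psi$, then it has periodic primitives in $\psi$ of every order. Repeated use of the first identity, with $\kappa r\de=\la$, then gives
\begin{equation}\label{osc}
\big|\overline{[f]}\big|\lesssim\kappa^{40}\|f\|\le\la^2\|f\|,\qquad|\cI^j[\partial_\psi^if]|\lesssim\la^j\|f\|\quad(0\le i\le j\le2).
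\end{equation}
For general $f$, the second bound holds with $\kappa^jf$ in place of $f$ on the left-hand side. Indeed, for $i=0$ this follows from $(\kappa r\de)^j=\la^j$, and for $i\ge1$ we may subtract the mean of $f$.

Put $\Lambda=\vartheta+\de/\la$. The function $A$ obeys the bounds in (b). So each $r$-derivative of the symbols below costs at most a factor $C\Lambda$. We have
\[
W_s=[A(gP_\psi+\kappa g_tP)],\qquad W_r=[\de tAgP_\psi+\la(AgP)_r].
\]
The symbols of $W$ and $W_r$ have zero mean in $\psi$, and their sizes are $O(\la)$ and $O(\la\Lambda)$. The last assertions of the lemma follow from \eqref{osc}.

\step2{Definition of $V$.}
Let $S=\frac12\nabla W\otimes\nabla W$. Since $W$ is even in $\theta$, we have $\overline{S^{r\theta}}=0$. Set
\[
V^\theta=-\cI S^{\theta\theta},\qquad V^r=\cI^2(S^{\theta\theta}_r)-2\cI S^{r\theta}.
\]
Then the $r\theta$ component of $e(V)+S$ vanishes. Its $\theta\theta$ component is $\overline{S^{\theta\theta}}+V^r/r$, and its $rr$ component is $S^{rr}+V^r_r$. Here $S^{rr}\lesssim\la^2\Lambda^2$, and
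\begin{align*}
2S^{\theta\theta}&=[A^2g^2]+\big[A^2\big(g^2(P_\psi^2-1)+2\kappa gg_tPP_\psi+\kappa^2g_t^2P^2\big)\big],\\
2S^{r\theta}&=[\de tA^2g^2]+\big[\de tA^2g^2(P_\psi^2-1)+\la AgP_\psi(AgP)_r+\kappa Ag_tP\big(\de tAgP_\psi+\la(AgP)_r\big)\big].
\end{align*}
By \eqref{W}, \eqref{osc} and $A\kappa\lesssim\la/\de$,
\[
\big|\overline{S^{\theta\theta}}-\hat\gamma\big|\lesssim\la^2+\la^2\de^{-2}\Big|\fint P^2\,\mathrm d\psi-1\Big|.
\]
It remains to bound $V^r_r$ and $V^r/r$. They are linear combinations of
\[
\cI^2(S^{\theta\theta}_{rr}),\qquad r^{-1}\cI^2(S^{\theta\theta}_r),\qquad\cI(S^{r\theta}_r),\qquad r^{-1}\cI S^{r\theta}.
\]
The first bracket in each of the two formulas does not depend on $\psi$. Using $|\cI F|\le r\de\sup|F|$ and (b), these brackets contribute $O(\de^2r/\ell)$. In the second bracket of $S^{\theta\theta}$, each term is $O(1)$ and either has zero mean in $\psi$ or carries a factor $\kappa^2$. In the second bracket of $S^{r\theta}$, each term is $O(\la\Lambda)$ and either has zero mean in $\psi$ or carries an additional factor $\kappa$; note that $P_\psi(AgP)_r$ is odd in $\psi$. By Step 1 and $1/r\le\Lambda$, these brackets contribute $O(\la^2\Lambda^2)=O(\de^2+\la^2\vartheta^2)$.
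\end{proof}

Fix a smooth $\chi_0:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. By \eqref{gam}, the function $\tilde\gamma=\gamma\chi_0^2(\ell/\tau)$ satisfies (b). Since $r_h^3\lesssim p$,
\begin{equation}\label{cut}
\av{(\tilde\gamma-\gamma)^2}\lesssim p\tau^3+\tau^6,\qquad\av{(\de^2r/\ell)^2\mathbf 1_{\{\ell\ge\tau\}}}\lesssim\de^4(1+p/\tau).
\end{equation}

\subsection{Proof of the upper bound part of Theorem~\ref{thm1}}\label{sec:ub}
\begin{proof}
Take $\hat\gamma=\tilde\gamma$ and $P=P_0:=\sqrt2\cos\psi$, so that $\vartheta=0$. Choose $\de$ with $\de/\sqrt\la\to\de_0$, where $\de_0>0$ is fixed. Set $w=W$ and $v=\uu e_r+V-R^{-1}(\cI W)e_\theta$.

\step1{The membrane term.}
By \eqref{strain} and Lemma~\ref{lem:plane},
\[
\ep-\sigma=\frac WRe_r\otimes e_r+(\tilde\gamma-\gamma)e_\theta\otimes e_\theta+O\Big(\de^2\frac r\ell\Big)\mathbf 1_{\{\ell\ge\tau\}}.
\]
By \eqref{osc}, $\la^{-2}\av{W^2}\to2\av{\gamma_*}$. Together with \eqref{cut}, this gives
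\begin{equation}\label{mem}
\av{|\ep-\sigma|^2}\le\Big(\frac{\sqrt{2\av{\gamma_*}}}R+C\de_0^2\Big)^2\la^2+o(\la^2+p\la),
\end{equation}
where $C$ depends on $g$ but not on $\de_0$.

\step2{The term $\cQ$.}
Direct differentiation gives $W_{rr}=O(1)$ and
\begin{gather*}
\cL W=\sqrt2\,\la A\kappa\big([-2g_t\sin\psi]+o(1)\big),\qquad W_r=-\sqrt2\,\de A\big([tg\sin\psi]+o(1)\big),\\
\frac\la rW_{r\theta}=-\sqrt2\,\de A\big([tg\cos\psi]+o(1)\big),
\end{gather*}
with errors uniform in $r$ and $\theta$. On the support of $W$ we have $\sigma^r+2p=2pr_0/r$ and $\sigma^\theta+2p=0$. Using \eqref{osc} and $A\lesssim r$, we obtain
\begin{equation}\label{Qlim}
\frac{\cQ(W)}{p\la}\to\int_0^{r_0}2\gamma_*\int\Big(\frac{2r_0}r\de_0^2t^2g^2+\frac4{r^2\de_0^2}g_t^2\Big)\dt\;r\dr .
\end{equation}

\step3{Choice of $g$ and $\de_0$.}
If $\beta=\frac23$, then $p\asymp\la$, and any choice gives (ii). If $\beta<\frac23$, then $p\la=o(\la^2)$. Fixing $g$ and letting $\de_0\to0$ after $h\to0$ gives the upper bounds in (iii) and (iv).

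If $\beta>\frac23$, then $\la^2=o(p\la)$, and only \eqref{Qlim} matters. Among functions of $\hat t=\de_0t$ on $\R$ with unit $L^2$ norm, the inner integral has minimum $(8r_0/r^3)^{1/2}$. It is attained by a Gaussian of width $\varpi(r)=(2/(r_0r))^{1/4}$, and the resulting value of \eqref{Qlim} is $C_1$. We approximate the standard Gaussian by an even, normalized $g_0\in C_c^\infty(\R)$. We also replace $\varpi$ near $r=0$ by a smooth bounded function lying between $\varpi(r_0)$ and $\varpi$. As $\gamma_*\lesssim r^2$, both changes affect \eqref{Qlim} arbitrarily little. For large $\de_0$, the envelope $g=(\de_0/\varpi)^{1/2}g_0(\de_0t/\varpi)$ satisfies (a). This proves (i).
\end{proof}

\subsection{Rounding a fold}
Replacing $\zeta$ by $|\zeta|$ does not change $\nabla\zeta\otimes\nabla\zeta$. To smooth this operation, fix a smooth even function $G$ with $G(y)=|y|$ for $|y|\ge1$ and $\int_{-1}^1(G'^2-1)=0$. To obtain one, add a suitable multiple of an even bump function to a convex smoothing of $|y|$.

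\begin{lemma}\label{lem:fold}
Let $\zeta$ and $T>0$ be smooth, and let $Z=TG(\zeta/T)$. There is a smooth vector field $U$, vanishing where $|\zeta|\ge T$, such that
\begin{gather*}
\Big|\frac12\nabla Z\otimes\nabla Z-\frac12\nabla\zeta\otimes\nabla\zeta-e(U)\Big|\lesssim\big(T|\nabla^2\zeta|+|\nabla T|^2+T|\nabla^2T|\big)\mathbf 1_{\{|\zeta|<T\}},\\
|\nabla^2Z|\lesssim|\nabla^2\zeta|+\Big(|\nabla^2T|+\frac{|\nabla\zeta|^2+|\nabla T|^2}T\Big)\mathbf 1_{\{|\zeta|<T\}}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $J=G-yG'$ and $\Gamma(y)=\int_{-1}^y(G'^2-1)$. Both are supported in $[-1,1]$, with $J$ even and $\Gamma$ odd. Hence $G'J-\frac12(\Gamma-y\Gamma')$ is odd, and it has a primitive $B$ supported in $[-1,1]$. We evaluate all these functions at $y=\zeta/T$. Then $\nabla Z=G'\nabla\zeta+J\nabla T$, which gives the second bound. With $U=\frac12T\Gamma\nabla\zeta+TB\nabla T$, the matrix in the first bound equals
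\[
-\tfrac12T\Gamma\nabla^2\zeta+\big(\tfrac12J^2-B+yB'\big)\nabla T\otimes\nabla T-TB\nabla^2T.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
\begin{proof}
Let $\nu=\la^{c_0}$, where $c_0>0$ is small and is chosen last. Constants in $\lesssim$ do not depend on $\nu$, and $C_\nu$ denotes a constant times a fixed power of $1/\nu$. With $\eta=\la^{1/120}$, choose
\[
\de\asymp\nu\la^{1/2},\quad L\asymp\la^{1/2}\eta,\quad L_1=\la^{1/2}\eta^{14},\quad d\asymp\eta^{22},\quad\varrho=\eta^9,\quad T_0=\la^{3/2}\eta^{-5},
\]
such that $2\pi/\de$, $(r_0-\nu)/L$ and $2\pi/d$ are integers. Let $H=C_0\la/\nu$, with $C_0$ a large constant. Then $H\ll L_1\ll L$ and $r_h\ll\tau\ll\nu$. Fix an envelope $g=g(t)$.

\step1{The mean surface.}
The \emph{nodes} are the points $\rho_j=\nu+(j-\frac12)L$ in $(\nu,r_0)$. Let $w_0=0$ for $r\le\nu$, and
\[
w_0=\frac{\dist(r,\nu+L\Z)^2}{2R}+\nu\sum_j(H-|r-\rho_j|)_+\qquad\text{for }r\ge\nu .
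\]
Then $\xi_0=w_0-\frac{r^2}{2R}$ is $C^1$ near $r=\nu$ and piecewise affine on $[\nu,r_0]$. Its \emph{kinks} are the points $\rho_j$ and $\rho_j\pm H$. Within distance $H/2$ of a kink $r_*$,
\[
\xi_0=M(r)+\phi|r-r_*|,\qquad M\text{ affine},\quad\nu/2\le|\phi|\le2\nu .
\]
Define
\[
\Theta(r)=\frac12\int_0^r\Big(\xi_0'^2-\frac{y^2}{R^2}\Big)\mathrm dy=\frac12\int_0^rw_0'^2-\frac{rw_0}R+\frac1R\int_0^rw_0 .
\]
The integral of $\frac12w_0'^2$ over one period is a number $\Theta_1\lesssim\nu\la$. Let $r\gamma_1$ be the mollification of $\Theta_1(r-\nu)_+/L$ at scale $\tau$, by an even non-negative kernel. Then
\begin{equation}\label{theta}
\av{(\gamma_1-\Theta/r)^2}\lesssim\nu^2|\log\nu|\la^2+C_\nu\Big(L^4+\frac{\la^3}L+\frac{\tau^3\la^2}{L^2}\Big)\lesssim(\nu+C_\nu\eta)\la^2 .
\end{equation}
Also $\|\gamma_1\|_{C^2}\le C_\nu\la/(L\tau)\le C_\nu\la^{1/12}$, and $\gamma_1=0$ for $r\le\nu/2$. So $\hat\gamma=\tilde\gamma+\gamma_1$ satisfies (b) when $c_0$ is small.

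\step2{A polygonal profile.}
Interpolate $P_0=\sqrt2\cos\psi$ linearly between the points of $d\Z$, and mollify the result at scale $\varrho d$ with an even kernel. This gives an even function $P_1$ with zero mean, such that
\[
\|P_1-P_0\|_{C^1}\lesssim d,\qquad|P_1''|\lesssim\varrho^{-1}\mathbf 1_{\{\dist(\psi,d\Z)\le\varrho d\}}.
\]
Let $\chi(r)$ equal $1$ within $L_1$ of the nodes and $0$ at distance more than $2L_1$ from them, with $|\chi^{(j)}|\lesssim L_1^{-j}$. Set $P=n(\chi)\big(P_0+\chi(P_1-P_0)\big)$, where $n$ is determined by $\fint P_\psi^2\,\mathrm d\psi=1$. Then $\|n-1\|_{C^2}\lesssim d$. Thus (c) holds with $\vartheta=\sqrt d/L_1$ within $2L_1$ of the nodes, and with $\vartheta=0$ elsewhere. Also $|\fint P^2\,\mathrm d\psi-1|\lesssim d$. Let $W$ and $V$ be given by \eqref{W} and Lemma~\ref{lem:plane}.

\step3{The folds.}
Take $\omega\in C_c^\infty(-\frac12,\frac12)$ with $0\le\omega\le1$ and $\omega=1$ on the support of $g$. Define the width $T>0$ by
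\[
T^2=T_0^2\big(\varrho^2+1-[\omega(t)\cos^2(\pi\psi/d)]\big).
\]
We have $T^2\ge T_0^2(\varrho^2+\sin^2(\pi\psi/d))$, with equality where $g\ne0$. For $r\ge\nu$ it follows that
\begin{equation}\label{T}
|\nabla T|^2+T|\nabla^2T|\le C_\nu\Big(\frac{T_0}{\la d}\Big)^2\ll1 .
\end{equation}
Let $\iota(r)=\pm1$ equal $1$ for $r\le\nu$ and change sign at every kink. At distance at least $H/4$ from the kinks, set $\xi=\xi_0+\iota W$. Within $H/2$ of a kink $r_*$, set
\[
\xi=M+(\sgn\phi)\,T\,G(\zeta/T),\qquad\zeta=|\phi|(r-r_*)+\iota_*W,\qquad\iota_*=\iota(r_*+)\sgn\phi .
\]
For large $C_0$ we have $|W|+T\le\nu H/8$. So the \emph{crease} $\{|\zeta|<T\}$ lies within $H/4$ of $r_*$, and the two definitions agree on the overlap. Thus $\xi\in W^{2,2}(\Omega)$.

Let $F=\iota W\xi_0'$ away from the kinks, and $F=M'(\xi-\xi_0)+|\phi|\iota_*W$ near a kink. These definitions also agree on the overlap, and $|F|\lesssim\la$. Let $U$ be the sum of the fields that Lemma~\ref{lem:fold} gives at the kinks. We expand $\nabla\xi\otimes\nabla\xi$ and use $e_r\odot\nabla F=e(Fe_r)-\frac Fre_\theta\otimes e_\theta$. On all of $\Omega$ this yields
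\begin{equation}\label{metric}
\begin{split}
\frac12\nabla\xi\otimes\nabla\xi={}&\frac12\xi_0'^2e_r\otimes e_r+\frac12\nabla W\otimes\nabla W+e(Fe_r+U)\\
&-\frac Fre_\theta\otimes e_\theta+\frac WR\mathbf 1_{\{r<\nu\}}e_r\otimes e_r+\mathsf N,
\end{split}
\end{equation}
where $\mathsf N$ is the error in Lemma~\ref{lem:fold} and is supported in the creases. The radial strain $W/R$ is now absent for $r>\nu$.

\step4{The in-plane displacement.}
Let $\mathsf c(r)$ be $\iota\xi_0'/r$ times a cutoff at scale $H$, equal to $0$ within $2H$ of the nodes and to $1$ at distance more than $3H$ from them. Set
\[
u=(\uu-\Theta-F)e_r-U+V+\mathsf c\,(\cI W)e_\theta .
\]
By Lemma~\ref{lem:plane}, the tensor $e(\mathsf c(\cI W)e_\theta)-\frac Fre_\theta\otimes e_\theta$ is bounded by $C_\nu\la$ within $3H$ of the nodes, and by $C_\nu\la(\de+\la\vartheta)$ elsewhere. By \eqref{metric}, $\ep-\sigma$ is the sum of this tensor, the error in Lemma~\ref{lem:plane}, and
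\[
\Big(\tilde\gamma-\gamma+\gamma_1-\frac\Theta r\Big)e_\theta\otimes e_\theta+\frac WR\mathbf 1_{\{r<\nu\}}e_r\otimes e_r+\mathsf N .
\]
There are $O(1/L)$ nodes, so
\[
\av{\la^4\vartheta^4}\lesssim\frac{\la^4d^2}{L_1^3L}\asymp\eta\la^2 .
\]
Using also \eqref{cut}, \eqref{theta} and $p=K\la^2$, we find
\begin{equation}\label{mem2}
\av{|\ep-\sigma|^2}\lesssim\big(\nu+C_\nu(\eta+K\eta^4)\big)\la^2+\av{|\mathsf N|^2}.
\end{equation}

\step5{The energy of the creases.}
Fix a kink $r_*$ and an angle $\theta$. As $r$ ranges over $|r-r_*|\le H/2$, the phase $\psi$ changes by $O(H\de/\la)=O(\sqrt\la)$, which is much smaller than $\varrho d$. So $T(r,\theta)\asymp T(r_*,\theta)$. Since $|W_r|\lesssim\de\ll\nu$, we have $\zeta_r\ge\nu/4$. Hence the crease meets the ray at angle $\theta$ in a set of length $O(T/\nu)$. Near the kink $P$ does not depend on $r$, so
\[
|\nabla^2\zeta|\le C_\nu\big(\la^{-1}[|gP_{\psi\psi}|]+\la^{-1/2}\big).
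\]
The first term is non-zero only for a fraction $O(\varrho)$ of the angles. For these angles $T\lesssim\varrho T_0$, while $|P_{\psi\psi}|\lesssim1/\varrho$. We use \eqref{T} and $\la\le\varrho^2$, and sum over the kinks:
\begin{equation}\label{N}
\av{|\mathsf N|^2}\le\frac{C_\nu}L\Big(\frac{\varrho^2T_0^3}{\la^2}+\frac{T_0^5}{(\la d)^4}\Big)\le C_\nu(\eta^2+\eta^6)\la^2 .
\end{equation}
Similarly, $\overline{1/T}\lesssim|\log\varrho|/T_0$ and $h^2=K\la^4$ give
\begin{equation}\label{bend}
h^2\av{T^{-2}\mathbf 1_{\rm creases}}\le C_\nu\frac{h^2|\log\varrho|}{LT_0}\le C_\nu K\eta^4|\log h|\,\la^2 .
\end{equation}

\step6{The term $\cQ$, and conclusion.}
At distance more than $2L_1$ from the nodes we have $w=w_0+\iota W$, $P=P_0$, $|w_0|\lesssim L^2$ and $|w_0'|\lesssim L$. By the formulas in Step 2 of Section~\ref{sec:ub}, this region contributes at most $C_\nu(p\la+KL^4)\le C_\nu K\eta^4\la^2$ to $\cQ(w)$.

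Within $2L_1$ of the nodes we have $|w|\lesssim\la$ and $|\nabla w|\lesssim1$. By Lemma~\ref{lem:fold} and \eqref{T}, the integrand of $\cQ(w)$ there is at most
\[
C_\nu\big(p+p[g^2P_{\psi\psi}^2]+h^2T^{-2}\mathbf 1_{\rm creases}\big).
\]
The angular mean of $[g^2P_{\psi\psi}^2]$ is $O(1/\varrho)$. So the first two terms contribute at most $C_\nu pL_1/(\varrho L)\le C_\nu K\eta^4\la^2$. The third is bounded by \eqref{bend}. Together with \eqref{mem2} and \eqref{N}, we obtain
\[
\cD\lesssim\Big(\nu+C_\nu\big(\eta+K\eta^4|\log h|\big)\Big)\la^2 .
\]
Finally, $K\eta^4\asymp h^{\frac{2+\beta}{120}-\beta}$, and this exponent is positive exactly when $\beta<\frac2{119}$. For $c_0$ small enough, the factor in front of $\la^2$ is therefore bounded by a positive power of $h$. The theorem follows from Lemma~\ref{lem:id}.
\end{proof}

\end{document}
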